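\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\e{\mathrm{e}}
\def\H{\mathrm{H}}
\def\T{\mathrm{T}}
\def\K{\mathrm{K}}
\def\eps{\varepsilon}
\def\hdeg{\operatorname{hdeg}}
\def\depth{\operatorname{depth}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\rank{\operatorname{rank}}
\newcommand{\N}[1]{N^{(#1)}}

\begin{document}
\title[Two Hilbert coefficients versus the homological degrees]{The first two Hilbert coefficients versus\\ the homological degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
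\thanks{2020 {\em Mathematics Subject Classification:} 13H15, 13D40, 13D45.}

\begin{abstract}
Let $M$ be a finitely generated module of positive depth over a Noetherian local ring $(A,\m)$ and let $I$ be an $\m$-primary ideal. We show that the equality $\ell_A(M/IM)=\hdeg_I(M)$ holds if and only if the first two Hilbert coefficients agree, up to sign, with the homological torsions. This strengthens a criterion of Goto and Ozeki for parameter ideals. We give sharp bounds for the Hilbert function in terms of $\hdeg_I(M)-\ell_A(M/IM)$, determine for parameter ideals all linear inequalities between this difference and the defects of the two coefficients, and extend Northcott's inequality to modules satisfying Serre's condition.
\end{abstract}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

W. V. Vasconcelos \cite{V} constructed the homological degree as a substitute for the multiplicity of modules that are not Cohen--Macaulay. It is an upper bound for the colength, and S. Goto and K. Ozeki \cite{GO1} determined when a parameter ideal attains this bound. Their criterion involves all the Hilbert coefficients and all the values of the Hilbert function. We show that two coefficients suffice, for every $\m$-primary ideal. This follows from inequalities that also measure how far the bound is from being attained.

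Let $A$ be a complete Noetherian local ring with maximal ideal $\m$, infinite residue field $k$, and $d=\dim A\ge2$. Let $I$ be an $\m$-primary ideal. We write $\ell$ for length and $(-)^\vee$ for the Matlis dual. For a finitely generated $A$-module $N$ of dimension $s$, the module $N_j=\H^j_\m(N)^\vee$ is finitely generated of dimension at most $j$. The Hilbert coefficients of $N$ are defined by
$$\ell(N/I^{n+1}N)=\sum_{i=0}^s(-1)^i\e_I^i(N)\binom{n+s-i}{s-i}\qquad(n\gg0).$$

\begin{defn}[\cite{V,GO1}]
The homological degree of $N$ is $\hdeg_I(N)=\ell(N)$ if $s\le0$, and
$$\hdeg_I(N)=\e_I^0(N)+\sum_{j=0}^{s-1}\binom{s-1}{j}\hdeg_I(N_j)$$
if $s>0$. In the latter case the homological torsions are
$$\T_I^i(N)=\sum_{j=1}^{s-i}\binom{s-i-1}{j-1}\hdeg_I(N_j)\qquad(1\le i\le s-1),$$
and we also put $\T_I^0(N)=\e_I^0(N)$ and $\T_I^s(N)=\ell(\H^0_\m(N))$.
\end{defn}

\begin{defn}
Let $M$ be a finitely generated $A$-module of dimension $d$. For $1\le i\le d$ and $n\ge0$ we set
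\begin{gather*}
\delta=\hdeg_I(M)-\ell(M/IM),\qquad \eps_i=\T_I^i(M)-(-1)^i\e_I^i(M),\\
\Delta(n)=\Delta_M(n)=\sum_{i=0}^d\T_I^i(M)\binom{n+d-i}{d-i}-\ell(M/I^{n+1}M).
\end{gather*}
\end{defn}

Thus $\Delta(0)=\delta$, and $\Delta(n)=\sum_{i=1}^d\eps_i\binom{n+d-i}{d-i}$ for $n\gg0$.

Suppose for the moment that $I=Q$ is a parameter ideal. Then $\delta=\hdeg_Q(M)-\e_Q^0(M)-\chi_1(Q;M)$, where $\chi_1(Q;M)$ is the first Euler characteristic. The inequalities $\delta\ge0$ and $\eps_1\ge0$ are due to \cite{GGHOPV}, the inequality $\eps_1\le\delta$ is \cite[Proposition 3.3]{GO2}, and $\eps_2\ge0$ is proved in \cite[Section 3]{GO3}. The main theorem of Goto and Ozeki \cite[Theorem 1.3]{GO1} says that $\delta=0$ if and only if $\eps_1=\dots=\eps_d=0$ and $\ell(M/Q^{n+1}M)$ equals the Hilbert polynomial for all $n\ge0$. For unmixed $M$ they also proved that $\delta=0$ is equivalent to $\eps_1=0$ \cite[Theorem 1.4]{GO1} and, when $d\ge3$, that $\delta=\eps_1$ is equivalent to $\eps_2=0$ \cite[Theorem 1.4]{GO3}.

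Our first result holds for arbitrary $M$ and $I$. By the dimension of a prime $\p$ we mean $\dim A/\p$.

\begin{thm}\label{A}
The following conditions are equivalent:
\begin{itemize}
\item[(1)] $\ell(M/IM)=\hdeg_I(M)$.
\item[(2)] $\e_I^1(M)=-\T_I^1(M)$, $\e_I^2(M)=\T_I^2(M)$, and $IM\cap\H^0_\m(M)=(0)$.
\item[(3)] $\Delta(n)=0$ for some $n\ge0$, and $IM\cap\H^0_\m(M)=(0)$.
\item[(4)] $\Delta(n)=0$ for all $n\ge0$.
\end{itemize}
They imply that $IM=QM$ for every minimal reduction $Q$ of $I$. If $M$ has no associated prime of dimension $d-1$, the condition on $\e_I^2(M)$ may be omitted from $(2)$.
\end{thm}

In general none of the three conditions in (2) can be omitted (Remark \ref{indep}). The next two theorems are quantitative forms of Theorem \ref{A}. We state them for modules of positive depth. For arbitrary $M$ they apply to $M/\H^0_\m(M)$, which has the same $\eps_i$ and whose $\delta$ is smaller by $\ell(IM\cap\H^0_\m(M))$; see \eqref{modW}.

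\begin{thm}\label{B}
Suppose that $\depth M>0$ and let $n\ge0$.
\begin{itemize}
\item[(1)] We have
$$\Delta(n)\ge\min\left\{\frac1{n+1}\binom{n+d}{d},\ \binom{n+d-2}{d-2}\right\}\delta\ge0.$$
If $M$ has no associated prime of dimension $d-1$, then $\Delta(n)\ge\frac1{n+1}\binom{n+d}{d}\delta$.
\item[(2)] If $I$ is a parameter ideal, then $\Delta(n)\le\binom{n+d-1}{d-1}\delta$.
\end{itemize}
These coefficients of $\delta$ are best possible for every $d$ and $n$.
\end{thm}

\begin{thm}\label{C}
Suppose that $\depth M>0$ and that $I$ is a parameter ideal.
\begin{itemize}
\item[(1)] $\eps_1\ge0$, $\eps_2\ge0$, and $\eps_1\le\delta\le(d-1)\eps_1+\eps_2$.
\item[(2)] If $d\ge3$, then $\delta\le\eps_1+(d-1)\eps_2+\dfrac{\eps_1-\eps_2}{d-2}$.
\item[(3)] If $M$ has no associated prime of dimension $d-1$, then $\delta\le d\,\eps_1$. If $d\ge3$ and $M$ has no associated prime of dimension $d-2$, then $\delta\le\eps_1+(d-1)\eps_2$.
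\end{itemize}
For fixed $d$, every homogeneous linear inequality in $\eps_1,\eps_2,\delta$ that holds for all such $A$, $M$, $I$ follows from $(1)$ and $(2)$. The pairs $(\eps_1,\delta)$ that occur for unmixed $M$ are exactly the pairs of integers with $\eps_1\le\delta\le d\,\eps_1$.
\end{thm}

Setting $\eps_1=0$ or $\eps_2=0$ in (3) recovers the substantial implications of the two results on unmixed modules quoted above.

The constant $d$ improves under Serre's condition. For $1\le t\le d$ we say that $M$ satisfies $(\mathrm S_t)$ if $\dim M_j\le j-t$ for all $j<d$. This is Serre's condition together with equidimensionality (see \cite{S}). It means that $M$ is unmixed if $t=1$, and Cohen--Macaulay if $t=d$.

\begin{thm}\label{D}
Suppose that $M$ satisfies $(\mathrm S_t)$. Then, for every $\m$-primary ideal $I$ and every $n\ge0$,
$$\Delta(n)\ge\frac{t}{n+t}\binom{n+d}{d}\delta.$$
In particular,
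$$\hdeg_I(M)-\ell(M/IM)\le\frac dt\left\{\e_I^1(M)+\T_I^1(M)\right\}.$$
The coefficients are best possible for every $d$, $t$, and $n$.
\end{thm}

For $t=d$ the last inequality is Northcott's inequality $\e_I^0(M)-\ell(M/IM)\le\e_I^1(M)$ \cite{No}. A different extension of it, which involves the first coefficient of a minimal reduction and no homological degree, is due to Goto and Nishida \cite{GN}.

Section 2 collects what we need about general hyperplane sections. Theorem \ref{B} is proved in Section 3, Theorems \ref{A} and \ref{C} in Section 4, and Theorem \ref{D} in Section 5. Each of these three sections ends with examples that establish the sharpness assertions.

From now on $A$, $I$, and $M$ are as above. We drop the subscript $I$ and write $h_j(N)=\hdeg(N_j)$. A property holds for \emph{general} $a\in I$ if it holds whenever the class of $a$ lies in a certain nonempty Zariski open subset of $I/\m I$.

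\section{Preliminaries}

This section describes the effect of a general hyperplane section on the homological torsions and on the first local cohomology module. We use the following known facts. Assertion (1) follows from local duality, (2) and (3) are due to Vasconcelos and are proved in \cite[Lemmas 2.4 and 2.6]{GO1}, and for (4) see \cite[(22.6)]{Na}.

\begin{fact}\label{fact}
Let $N$ be a finitely generated $A$-module of dimension $s$.
\begin{itemize}
\item[(1)] $\dim N_j=j$ if and only if $N$ has an associated prime of dimension $j$.
\item[(2)] Let $0\to X\to N\to Z\to0$ be exact. If $\ell(X)<\infty$, then $\hdeg(N)=\ell(X)+\hdeg(Z)$. If $\ell(Z)<\infty$, then $\hdeg(N)\le\hdeg(X)+\ell(Z)$.
\item[(3)] A general $a\in I$ is superficial for $N$ and satisfies $\hdeg(N/aN)\le\hdeg(N)$.
\item[(4)] Let $s\ge1$ and let $a\in I$ be superficial for $N$. Then $\ell(0:_Na)<\infty$ and $\dim N/aN=s-1$. If $s=1$, then $\ell(N/aN)=\e^0(N)+\ell(0:_Na)$. If $s\ge2$, then $\e^0(N/aN)=\e^0(N)$, and also $\e^1(N/aN)=\e^1(N)$ when $\depth N>0$.
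\end{itemize}
\end{fact}

Summing binomial coefficients gives
\begin{equation}\label{sumT}
\sum_{i=d-p+1}^d\T^i(M)=\sum_{j=0}^{p-1}\binom{p-1}{j}h_j(M)\qquad(1\le p\le d).
\end{equation}
Let $W=\H^0_\m(M)$. Since $\T^i(M)=\T^i(M/W)$ for $i<d$, we have
\begin{equation}\label{modW}
\Delta_M(n)=\Delta_{M/W}(n)+\ell(W\cap I^{n+1}M).
\end{equation}

For $j\ge1$ we put $\mu_j(N)=\e^0(N_j)$ if $\dim N_j=j$, and $\mu_j(N)=0$ otherwise. The next lemma refines \cite[Lemma 2.8]{GO1}.

\begin{lem}\label{eta}
Let $N$ be a finitely generated module of positive depth and dimension $s\ge2$. For general $b\in I$, set $\overline N=N/bN$ and $\eta_i=\T^i(N)-\T^i(\overline N)$ for $1\le i\le s-1$.
\begin{itemize}
\item[(1)] $\eta_{s-1}=h_1(N)-\ell(N_1/bN_1)$, and $\eta_{s-2}=h_1(N)+h_2(N)-h_1(\overline N)$ if $s\ge3$.
\item[(2)] $\eta_1\ge\eta_2\ge\dots\ge\eta_{s-1}\ge0$, and $\eta_1-\eta_2\ge\mu_{s-2}(N)$ if $s\ge4$.
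\item[(3)] $\mu_j(\overline N)=\mu_{j+1}(N)$ for $1\le j\le s-2$.
\end{itemize}
\end{lem}

\begin{proof}
We take $b$ as in Fact \ref{fact} (3) for $N$ and all $N_j$. The dual of the long exact sequence of local cohomology breaks into exact sequences
\begin{equation}\label{les}
0\to N_{j+1}/bN_{j+1}\to\overline N_j\to0:_{N_j}b\to0.
\end{equation}
The last terms have finite length, so (3) follows from Fact \ref{fact} (4). For $1\le j\le s-2$ put $\lambda_j=h_j(N)+h_{j+1}(N)-h_j(\overline N)$. By Fact \ref{fact} (2) and (3),
$$\lambda_j\ge h_j(N)-\ell(0:_{N_j}b)\ge\mu_j(N)\ge0.$$
Pascal's identity gives $\eta_i=\sum_{j=1}^{s-i-1}\binom{s-i-2}{j-1}\lambda_j$ for $i\le s-2$. Together with $\overline N_0\cong N_1/bN_1$ this proves (1). It also proves (2), once we observe that
$\ell(0:_{N_1}b)\le\ell(N_1/bN_1)\le h_1(N)$, which gives $\eta_{s-1}\ge0$ and, for $s\ge3$, $\eta_{s-1}\le\lambda_1$.
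\end{proof}

For a finitely generated module $N$ of positive depth let $D=\varinjlim\Hom_A(\m^n,N)$, so that $N\subseteq D$ and $D/N=\H^1_\m(N)$. For $a\in I$ we set
$$K_a(N)=(IN:_Da)/N\subseteq\H^1_\m(N).$$
This submodule is killed by $a$ and is functorial in $N$. If $a$ is $N$-regular, multiplication by $a$ identifies $(N:_Da)/N$ with $\H^0_\m(N/aN)$. Hence in that case
\begin{equation}\label{Ka}
K_a(N)\cong\H^0_\m(N/aN)\cap I(N/aN).
\end{equation}

\begin{lem}\label{generic}
The length of $K_a(N)$ is constant for general $a\in I$.
\end{lem}

\begin{proof}
Let $h=h_1(N)$ and $N^+=N:_D\m^h$. For general $a$ we have $\ell(K_a(N))\le\ell(N_1/aN_1)\le h$. So $K_a(N)$ is the kernel of $a:X\to Y$, where $X=N^+/N$ and $Y=N^+/IN$ are modules of finite length that do not depend on $a$.

Let $x_1,\dots,x_q$ generate $I$ minimally, let $z=z_1,\dots,z_q$ be indeterminates, and let $C$ be the cokernel of $\sum z_ix_i:X[z]\to Y[z]$. Choose $0\ne g\in k[z]$ such that the finitely many nonzero modules $\m^lC/\m^{l+1}C$ become free over $k[z]_g$. Let $a=\sum\alpha_ix_i$ with $g(\overline\alpha)\ne0$. The higher Koszul homology of the sequence $z-\alpha$ vanishes on each $\m^lC/\m^{l+1}C$. Therefore $\ell(Y/aX)=\ell(C/(z-\alpha)C)$ is the sum of the ranks of these modules, and so the length of the kernel is constant too.
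\end{proof}

\section{Relation between the Hilbert functions and the homological degrees}

In this section we prove Theorem \ref{B}, assuming throughout that $\depth M>0$. The idea is to write $\delta$ as a sum of $d$ integers and to show that they are almost decreasing.

Given $b_d,b_{d-1},\dots,b_1\in I$, we put $\N d=M$ and
$$U^{(r)}=\H^0_\m(\N r/b_r\N r),\qquad\N{r-1}=(\N r/b_r\N r)/U^{(r)}\qquad(d\ge r\ge1).$$
We call the sequence \emph{admissible} if each $b_r$ is $\N r$-regular and $\ell(\N1/b_1\N1)=\e^0(M)$. Then $\dim\N r=r$ for $r\ge1$, and $\N0=0$. For $1\le r\le d$ and $l\ge0$ we set
\begin{gather*}
u_r=\ell(U^{(r)}),\qquad u_{d+1}=0,\qquad\kappa_r=\ell\bigl(U^{(r)}\cap I(\N r/b_r\N r)\bigr),\\
c_r=\kappa_r+\T^r(M)-u_{r+1},\qquad v_l=\ell(I^{l+1}\N1/b_1I^l\N1).
\end{gather*}
Note that $u_1=\e^0(M)$ and $v_0=\kappa_1$. The following estimate is a variant of Trung's bound \cite[Theorem 4.1]{T} and is proved by the same method.

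\begin{lem}\label{bound}
For an admissible sequence we have $\ell(\N r/I\N r)=\sum_{s=1}^r(u_s-\kappa_s)$, $\delta=c_1+\dots+c_d$, and
$$\Delta(n)\ge\sum_{i=1}^dc_i\binom{n+d-i}{d-i}+\sum_{l=1}^nv_l\binom{n-l+d-1}{d-1}\qquad(n\ge0).$$
\end{lem}

\begin{proof}
Let $N=\N r$ and $\overline N=N/b_rN$. The cokernel of $b_r:N/I^nN\to N/I^{n+1}N$ is $\overline N/I^{n+1}\overline N$. Hence
$$\ell(I^nN/I^{n+1}N)\le\ell(\N{r-1}/I^{n+1}\N{r-1})+u_r-\ell(U^{(r)}\cap I^{n+1}\overline N),$$
with equality for $n=0$. This gives the first two assertions. For $r=1$ we have exactly
\begin{equation}\label{dim1}
\ell(I^n\N1/I^{n+1}\N1)=u_1-v_n.
\end{equation}
Let $F_r=\sum_n\ell(\N r/I^{n+1}\N r)z^n$, and let $\preceq$ denote coefficientwise inequality. We have shown that $(1-z)F_r\preceq F_{r-1}+u_r/(1-z)-\kappa_r$. Starting from \eqref{dim1}, we get
$$F_d\preceq\sum_{r=1}^d\left\{\frac{u_r}{(1-z)^{d-r+2}}-\frac{\kappa_r}{(1-z)^{d-r+1}}\right\}-\frac{\sum_{l\ge1}v_lz^l}{(1-z)^d}.$$
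Subtracting this from $\sum_{i=0}^d\T^i(M)/(1-z)^{d-i+1}$ proves the lemma.
\end{proof}

For the rest of this section and in Section 4 we choose $b_d,\dots,b_1$ successively, with $b_r$ general for $\N r$ in the sense of Fact \ref{fact} (3) and Lemmas \ref{eta} and \ref{generic}. If $I$ is a parameter ideal, we also require that these elements generate $I$. The sequence is admissible by Fact \ref{fact} (4). Let $\eta_i^s$ denote the number $\eta_i$ of Lemma \ref{eta} for $\N s$ and $b_s$. Since $\T^i(\N s/b_s\N s)$ equals $\T^i(\N{s-1})$ for $i\le s-2$ and $u_s$ for $i=s-1$, we obtain
\begin{equation}\label{ci}
c_i=\kappa_i+\sum_{s=i+1}^d\eta_i^s\ge0.
\end{equation}
In particular $\Delta(n)\ge0$ for all $n\ge0$.

In the proof of \cite[Theorem 1.4]{GO1}, two general sections are compared in order to show that the module \eqref{Ka} vanishes. The next proposition rests on a comparison of the same kind that keeps track of lengths.

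\begin{prop}\label{key}
\begin{itemize}
\item[(1)] $c_r\le c_i$ whenever $1\le i\le r-2$ and $r\le d$.
\item[(2)] $c_{i+1}\le c_i+\mu_{d-i}(M)$ for $1\le i\le d-1$.
\item[(3)] $c_3+(d-3)\mu_{d-2}(M)\le c_1$ if $d\ge3$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $1\le i<r\le d$ and put $P^s=\H^1_\m(\N s)^\vee$. The surjection $\N s\to\N{s-1}$ induces a map $P^{s-1}\to P^s$. By \eqref{les}, its image is $0:_{P^s}b_s$ and its kernel is $Z^s=(\N s)_2/b_s(\N s)_2$. For $s>i$ let $J^s$ be the image and $C^s$ the cokernel of the composite $P^i\to P^s$. Then $J^s$ has finite length, so
$$\hdeg(C^s)=h_1(\N s)-\ell(J^s).$$
For $s=i+1$, Fact \ref{fact} (4) and Lemma \ref{eta} (1) give
\begin{equation}\label{C1}
\hdeg(C^{i+1})=\eta_i^{i+1}+\mu_1(\N{i+1}).
\end{equation}

Let $s\ge i+2$. The kernel of the surjection $J^{s-1}\to J^s$ lies in $\H^0_\m(Z^s)$. As $Z^s$ has finite colength in $P^{s-1}$ and $\dim P^{s-1}\le1$, we have
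$$\ell(\H^0_\m(Z^s))+\mu_1(\N{s-1})=\hdeg(Z^s)\le h_2(\N s).$$
Therefore
\begin{align*}
\hdeg(C^s)&\le h_1(\N s)+h_2(\N s)-\mu_1(\N{s-1})-\ell(J^{s-1})\\
&=\hdeg(C^{s-1})+\eta_{s-2}^s-\mu_1(\N{s-1})\\
&\le\hdeg(C^{s-1})+\eta_i^s-\mu_1(\N{s-1})
\end{align*}
by Lemma \ref{eta}. For $s=i+2$ the last term cancels the last term of \eqref{C1}. Since $\mu_1(\N{i+1})=\mu_{d-i}(M)$ by Lemma \ref{eta} (3), we conclude that
\begin{equation}\label{C2}
\hdeg(C^r)\le\sum_{s=i+1}^r\eta_i^s+\mu,\qquad\text{where }
\mu=\begin{cases}\mu_{d-i}(M)&\text{if }r=i+1,\\0&\text{if }r\ge i+2.\end{cases}
\end{equation}

Now take $a\in I$ general for $\N r$, $\N i$, and $C^r$. By \eqref{Ka} and Lemma \ref{generic}, the modules $K_a(\N r)$ and $K_a(\N i)$ have lengths $\kappa_r$ and $\kappa_i$. The map $\H^1_\m(\N r)\to\H^1_\m(\N i)$ has kernel $(C^r)^\vee$ and sends $K_a(\N r)$ into $K_a(\N i)$. The kernel of its restriction to $K_a(\N r)$ is killed by $a$, so it lies in $(C^r/aC^r)^\vee$. As $\dim C^r\le1$, we get
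$$\kappa_r\le\kappa_i+\ell(C^r/aC^r)\le\kappa_i+\hdeg(C^r).$$
Together with \eqref{ci} and \eqref{C2} this yields
$$c_i-c_r\ge\sum_{s=r+1}^d(\eta_i^s-\eta_r^s)-\mu.$$
The summands are nonnegative by Lemma \ref{eta} (2), which proves (1) and (2). For $(i,r)=(1,3)$ each of them is at least $\mu_{s-2}(\N s)=\mu_{d-2}(M)$, which proves (3).
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{B}]
(1) Put $\beta_i=\binom{n+d-i}{d-i}$. The sequence $\beta_1,\dots,\beta_d$ is nonincreasing and convex, and its mean is $\beta=\frac1{n+1}\binom{n+d}{d}$. For each integer $x\ge1$ let $S_x=\{i\mid c_i\ge x\}$. By Lemma \ref{bound} and \eqref{ci},
$$\delta=\sum_x|S_x|\qquad\text{and}\qquad\Delta(n)\ge\sum_x\sum_{i\in S_x}\beta_i.$$
So it suffices to bound the mean of the $\beta_i$ over each nonempty $S_x$.

Let $r=\max S_x$. By Proposition \ref{key} (1), $S_x$ is $\{1,\dots,r\}$ or $\{1,\dots,r\}\setminus\{r-1\}$. The mean over $\{1,\dots,r\}$ is at least $\beta$. If $r\ge3$, this mean is also at least $\beta_{r-1}$, because $\beta_{r-2}+\beta_r\ge2\beta_{r-1}$; so it does not decrease when $r-1$ is removed. The only remaining case is $S_x=\{2\}$, where the mean is $\beta_2$. If $M$ has no associated prime of dimension $d-1$, then $c_2\le c_1$ by Fact \ref{fact} (1) and Proposition \ref{key} (2), and this case does not occur.

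(2) Write $Q=I$ and let $n\ge1$. The ring $A$ is a quotient of a complete Cohen--Macaulay local ring of dimension $d$ in which $Q$ lifts to a parameter ideal. So we may assume that $A$ is Cohen--Macaulay. Put $\chi_i(X,N)=\sum_{q\ge i}(-1)^{q-i}\ell(\Tor_q^A(X,N))$ for $X$ of finite length and finite projective dimension. The module $A/Q^{n+1}$ is filtered by $\binom{n+d}{d}$ copies of $A/Q$, so $\chi_0(A/Q^{n+1},N)=\binom{n+d}{d}\e^0(N)$ when $\dim N=d$. If also $\depth N>0$, it follows that
\begin{equation}\label{tor}
\Delta_N(n)=\sum_{j=1}^{d-1}g_j(n)h_j(N)-\chi_1(A/Q^{n+1},N),
\end{equation}
where $g_j(n)=\sum_{l=1}^{d-1}\binom{l-1}{j-1}\binom{n+l}{l}$. This formula holds for $n=0$ as well.

Choose an exact sequence $0\to\Omega\to F\to M\to0$ with $F$ finitely generated free and $\Omega\ne0$. Then $\Omega$ has dimension $d$ and positive depth, and $\Omega_{j+1}\cong M_j$ for $j\le d-2$. Since $\Delta_\Omega(n-1)\ge0$ and $g_d=0$, we have
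$$\chi_2(A/Q^n,M)=\chi_1(A/Q^n,\Omega)\le\sum_{j=1}^{d-1}g_{j+1}(n-1)h_j(M).$$
Moreover $Q^n/Q^{n+1}\cong(A/Q)^{\beta_1}$. The long exact sequence of $\Tor$ shows that
$$\chi_1(A/Q^{n+1},M)-\beta_1\chi_1(A/Q,M)+\chi_2(A/Q^n,M)$$
is the length of the cokernel of $\Tor_1^A(Q^n/Q^{n+1},M)\to\Tor_1^A(A/Q^{n+1},M)$, so it is nonnegative. Hence
$$\Delta(n)\le\sum_{j=1}^{d-1}\{g_j(n)+g_{j+1}(n-1)\}h_j(M)-\beta_1\chi_1(A/Q,M).$$
Summing the identity
$$\binom{l-1}{j-1}\binom{n+l}{l}+\binom{l-1}{j}\binom{n+l-1}{l}=\binom lj\binom{n+l}{l}-\binom{l-1}{j}\binom{n+l-1}{l-1}$$
over $1\le l\le d-1$ gives $g_j(n)+g_{j+1}(n-1)=\binom{d-1}{j}\beta_1$. Thus $\Delta(n)\le\beta_1\delta$.
\end{proof}

The following examples finish the proof of Theorem \ref{B}. Its bounds are attained by (1) with $t=1$, by (3) with $m=2$, and by (2) with $j=d-1$.

\begin{ex}\label{ex}
Let $A=R=k[[x_1,\dots,x_d]]$ and let $I=\n$ be the maximal ideal.
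\begin{itemize}
\item[(1)] Let $1\le t\le d-1$ and let $M$ be the $t$-th syzygy of $(R/\n^2)^\vee$. Then $M$ satisfies $(\mathrm S_t)$, $\delta=\binom dt$, and $\Delta(n)\le\frac t{n+t}\binom{n+d}{d}\delta$. For $t=1$ we have $\Delta(n)=\sum_{i=1}^d\binom{n+d-i}{d-i}$.
\item[(2)] Let $1\le j\le d-1$ and let $Z$ be the $j$-th syzygy of $k$, with the generators $e_S$ ($|S|=j$) given by the Koszul complex. Let $Z'$ be generated by the $e_S$ with $S\ne\{1,\dots,j\}$, and let $M=Z'+\n Z$. Then $\Delta(n)=\sum_{i=1}^{d-j}\binom{n+d-i}{d-i}$.
\item[(3)] Let $M=R\oplus R/(x_1^m)$ with $m\ge2$ (cf.\ \cite[Example 3.7]{GO3}). Then $(\eps_1,\eps_2,\delta)=(0,\binom m2,m-1)$. For $m=2$ we have $\Delta(n)=\binom{n+d-2}{d-2}$.
\end{itemize}
The modules in (1) and (2) are unmixed and generalized Cohen--Macaulay.
\end{ex}

\begin{proof}
(1) Let $G$ be the minimal free resolution of $R/\n^{n+1}$. It is an Eagon--Northcott complex, and
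$$\rank G_t=\binom{n+t-1}{t-1}\binom{n+d}{n+t}=\frac t{n+t}\binom{n+d}{d}\binom dt.$$
Let $L\ne0$ have finite length and let $\Omega$ be its $t$-th syzygy. The only nonzero local cohomology module of $\Omega$ below degree $d$ is $\H^t_\m(\Omega)\cong L$. Also $\Tor_q^R(R/\n^{n+1},\Omega)\cong\H_{q+t}(G\otimes L)$ for $q\ge1$. So \eqref{tor} gives
$$\Delta_\Omega(n)=\Bigl\{g_t(n)-\sum_{q>t}(-1)^{q-t-1}\rank G_q\Bigr\}\ell(L)+\ell(B),$$
where $B$ is the image of $G_{t+1}\otimes L\to G_t\otimes L$. The expression in braces vanishes for $n=0$. Taking $L=k$, for which $B=0$, we see from the inequalities of Theorem \ref{B} that it vanishes for all $n$. Hence $\Delta_\Omega(n)=\ell(B)$ for every $L$.

Now let $L=(R/\n^2)^\vee$. Then $\n L$ has length one and $B\subseteq G_t\otimes\n L$, so $\Delta(n)\le\rank G_t$. If $w$ generates $\n L$, there are $f_i\in L$ with $x_if_i=w$ and $x_lf_i=0$ for $l\ne i$. For $n=0$ and $|S|=t$, the element $e_S\otimes w$ is the boundary of $(e_i\wedge e_S)\otimes f_i$ for any $i\notin S$. Thus $\delta=\binom dt$. For $t=1$, Theorem \ref{B} (1) gives the reverse inequality for $\Delta(n)$.

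(2) We have just seen that $\Delta_Z=0$. Since $Z/M\cong k$, we have $h_1(M)=h_1(Z)+1$, while $\e^0$ and the other $h_i$ are unchanged. The module $Z$ is the completion of a graded module generated in one degree, and $Z/Z'\cong k[[x_1,\dots,x_j]]$. Hence $\ell(\n^{n+1}Z/\n^{n+1}M)=\binom{n+j}{j-1}$, and
$$\Delta(n)=g_1(n)+1-\binom{n+j}{j-1}=\sum_{l=j}^{d-1}\binom{n+l}{l}.$$

(3) Here $\T^1(M)=m$ and $\T^i(M)=0$ for $i\ge2$. Therefore $\sum_n\Delta(n)z^n=\sum_{l=0}^{m-1}(1-z^l)/(1-z)^d$.
\end{proof}

\section{The first two Hilbert coefficients versus the homological torsions}

This section contains the proofs of Theorems \ref{A} and \ref{C}. We keep the notation of Section 3, and first compare $c_1$ and $c_2$ with $\eps_1$ and $\eps_2$.

\begin{lem}\label{c12}
Suppose that $\depth M>0$. Then $c_1\le\eps_1$ and $c_2\le\eps_2+\binom{\eps_1}{2}$. If $I$ is a parameter ideal, then $c_1=\eps_1$ and $c_2\le\eps_2$.
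\end{lem}

\begin{proof}
By \eqref{dim1}, $v_l=0$ for $l\gg0$ and $\e^1(\N1)=\sigma$, where $\sigma=\sum_{l\ge0}v_l$. Factoring out a submodule of finite length does not change $\e^1$ in dimension at least two, and raises it by that length in dimension one. So Fact \ref{fact} (4) gives $\e^1(M)=\e^1(\N2)=\sigma-u_2$. Hence
$$\eps_1=c_1+\sum_{l\ge1}v_l,$$
and $\eps_1\ge\sigma$ because $c_1\ge\kappa_1=v_0$.

For $n\gg0$ both sides of the inequality in Lemma \ref{bound} are polynomials in $n$. Expand them in the basis $\binom{n+d-i}{d-i}$, $1\le i\le d$. The coefficients for $i=1$ agree, so those for $i=2$ satisfy
$$\eps_2\ge c_2-\sum_llv_l.$$
If $v_l>0$, then $v_0,\dots,v_{l-1}$ are positive too. Therefore $\sum_llv_l\le\sum_{l'<l}v_{l'}v_l\le\binom\sigma2\le\binom{\eps_1}{2}$; this is the one-dimensional case of an inequality of Rhodes \cite{R}. If $I$ is a parameter ideal, then $I\N1=b_1\N1$ and all the $v_l$ vanish.
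\end{proof}

\begin{prop}\label{general}
Suppose that $\depth M>0$. For every $\m$-primary ideal $I$ we have
$$\delta\le(d-1)\eps_1+\eps_2+\binom{\eps_1}{2}.$$
If $M$ has no associated prime of dimension $d-1$, then $\delta\le d\,\eps_1$.
\end{prop}

\begin{proof}
Lemma \ref{bound} and Proposition \ref{key} (1) give
\begin{equation}\label{main}
\delta\le(d-1)c_1+c_2.
\end{equation}
In the second case $c_2\le c_1$ by Proposition \ref{key} (2). Now apply Lemma \ref{c12}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $W=\H^0_\m(M)$. By \eqref{modW} and the inequality $\Delta_{M/W}\ge0$, each of the four conditions is equivalent to the same condition for $M/W$ together with $IM\cap W=(0)$. So we may assume that $\depth M>0$.

Clearly (4) implies (2) and (3). Theorem \ref{B} (1) shows that (3) implies (1). Proposition \ref{general} shows that (2) implies (1), and it gives the last assertion of the theorem. Assume (1) and let $Q$ be a minimal reduction of $I$. The homological degrees and torsions with respect to $Q$ and $I$ coincide, so
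$$\ell(M/IM)\le\ell(M/QM)\le\hdeg_Q(M)=\hdeg_I(M)=\ell(M/IM).$$
Hence $IM=QM$, and so $I^{n+1}M=Q^{n+1}M$ for all $n$. Theorem \ref{B}, applied to $Q$, now gives (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Assertion (1) follows from Lemmas \ref{bound} and \ref{c12}, \eqref{ci}, and \eqref{main}. The first half of (3) is contained in Proposition \ref{general}. Let $d\ge3$ and $\mu=\mu_{d-2}(M)$. By Proposition \ref{key},
$$\delta\le c_1+(d-2)c_2+c_3,\qquad c_3\le c_2+\mu,\qquad c_3\le c_1-(d-3)\mu.$$
If $\mu=0$, the first two inequalities give the second half of (3). In general the last two give $(d-2)c_3\le c_1+(d-3)c_2$. Substituting this in the first, and using $c_1=\eps_1$ and $c_2\le\eps_2$, we obtain (2).

Let $\mathcal C$ be the cone of real triples $(\eps_1,\eps_2,\delta)$ defined by (1) and (2). When $d\ge3$, the upper bound in (1) is the smaller one for $\eps_1\le\eps_2$, and that in (2) is the smaller one for $\eps_1\ge\eps_2$. Hence $\mathcal C$ is generated by
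$$(1,0,1),\quad(1,1,d),\quad(0,1,1),\quad(0,1,0),\quad\text{and, if $d\ge3$,}\quad(d-2,0,d-1).$$
The first three vectors occur in Example \ref{ex}: take (2) with $j=d-1$, (1) with $t=1$, and (3) with $m=2$. The fourth is the limit direction of the triples in Example \ref{ex} (3) as $m\to\infty$, and the fifth is that of Example \ref{ex2} below. So a homogeneous linear inequality that holds for all modules holds on $\mathcal C$.

Finally, Example \ref{ex} (1) and (2) provide unmixed generalized Cohen--Macaulay $R$-modules with $(\eps_1,\delta)=(1,c)$ for each $1\le c\le d$. Both invariants are additive on direct sums of such modules, and $M=R$ gives $(0,0)$. Thus every pair of integers with $\eps_1\le\delta\le d\,\eps_1$ occurs.
\end{proof}

\begin{rem}\label{indep}
Each of the three conditions in Theorem \ref{A} (2) can fail while the other two hold. This is shown, in order, by Example \ref{ex} (2) with $j=d-1$, by Example \ref{ex} (3), and by $M=R\oplus R/\n^2$. Examples of rings are obtained by passing to the idealization $R\ltimes M$ and the parameter ideal generated by $\n$.

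The upper bound in Theorem \ref{C} (1) does not extend to all $\m$-primary ideals. For $M=A=k[[x_0,\dots,x_d]]/(x_0^m)$ and $I=\m$ we have $\eps_1=\binom m2$ and $\eps_2=-\binom m3$, so $(d-1)\eps_1+\eps_2<0$ for large $m$. We do not claim that the correction term $\binom{\eps_1}{2}$ in Proposition \ref{general} is optimal.
\end{rem}

\begin{ex}\label{ex2}
Let $d\ge3$, $A=R$, $I=\n$, and $M=R\oplus R/(x_1^m,x_2)$. Then
$$(\eps_1,\eps_2,\delta)=\bigl((d-2)m,\ 0,\ (d-1)m-1\bigr).$$
\end{ex}

\begin{proof}
We have $h_{d-2}(M)=m$ and $h_j(M)=0$ for the other $j<d$. Moreover $\e^0(M)=1$, $\e^1(M)=0$, $\e^2(M)=m$, and $\ell(M/\n M)=2$.
\end{proof}

\section{Northcott's inequality versus Serre's condition}

The aim of this section is Theorem \ref{D}. We shall apply Lemma \ref{bound} to a suitable ordering of a general system of parameters in $I$. The ordering is found by an averaging argument on the Koszul complex, carried out for one local cohomology module at a time.

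All complexes below are bounded and homologically indexed, and $H[-j]$ denotes the module $H$ placed in degree $-j$. Call a complex $X$ \emph{tame} if $\ell(\H_q(X))<\infty$ for all $q\ge1$. For a tame $X$ and a submodule $Y\subseteq\H_0(X)$ of finite length we set
$$\phi(X,Y)=\ell(Y)+\sum_{q\ge1}(-1)^q\ell(\H_q(X)).$$
Let $0\to X'\to X\to X''\to0$ be an exact sequence of tame complexes. Let $Y'\subseteq\H_0(X')$ be the preimage and $Y''\subseteq\H_0(X'')$ the image of $Y$. The exact sequence $\cdots\to\H_1(X'')\to Y'\to Y\to Y''\to0$ shows that $Y'$ has finite length and that
\begin{equation}\label{add}
\phi(X,Y)=\phi(X',Y')+\phi(X'',Y'').
\end{equation}

Let $\mathbf b=b_1,\dots,b_p$ be a sequence in $A$ with Koszul complex $\K(\mathbf b)$. Let $C$ be a complex and $X=\K(\mathbf b)\otimes C$. Let $X^{(i)}\subseteq X$ be the subcomplex obtained by omitting $b_i$, so that $\H_q(X/X^{(i)})\cong\H_{q-1}(X^{(i)})$. Write $\pi_i$ for the projection $X\to X/X^{(i)}$ and for the induced map on homology. When $X$ and $X/X^{(i)}$ are tame, we put
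$$\phi(C,Y)=\phi(X,Y)\qquad\text{and}\qquad\phi_i(C,Y)=\phi(X/X^{(i)},\pi_iY).$$
These numbers are invariant under quasi-isomorphisms of $C$.

Let $0\to C'\to C\to C''\to0$ be an exact sequence of complexes for which they are defined, and let $Y'$ and $Y''$ be as above. Then $\pi_iY''$ is the image of $\pi_iY$, and $\pi_iY'$ is contained in the preimage of $\pi_iY$. So \eqref{add} gives
\begin{equation}\label{super}
\begin{aligned}
\phi(C,Y)&=\phi(C',Y')+\phi(C'',Y''),\\
\phi_i(C,Y)&\ge\phi_i(C',Y')+\phi_i(C'',Y'').
\end{aligned}
\end{equation}

\begin{defn}
Let $N$ be a finitely generated module and $N'=N/\H^0_\m(N)$. A sequence $b_1,\dots,b_p$ in $I$ is \emph{good} for $N$ if $p=0$, or if $b_1$ is superficial for $N'$, $\hdeg(N'/b_1N')\le\hdeg(N')$, and $b_2,\dots,b_p$ is good for both $N'$ and $N'/b_1N'$.
\end{defn}

By Fact \ref{fact} (3) and induction on $p$, any finite family of modules has a common good sequence of length $p$. Induction also shows that a subsequence of a good sequence is good. A good sequence is filter-regular on $N$, and $\ell(N/(\mathbf b)N)<\infty$ if $p\ge\dim N$.

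\begin{lem}\label{average}
Let $b_1,\dots,b_p$ be good for $N$ and let $0\le j\le p-1$ with $\dim N\le j$. Put $H=N^\vee$ and $h=\hdeg(N)$. For a submodule $Y\subseteq\H_j(\mathbf b;H)$ set
$$D=\phi(H[-j],Y)+\binom{p-1}{j}h,\qquad E_i=\phi_i(H[-j],Y)+\binom{p-2}{j-1}h,$$
where $E_i$ is defined for $j\ge1$.
\begin{itemize}
\item[(1)] $D\ge0$.
\item[(2)] If $1\le t\le j$ and $\dim N\le j-t$, then $E_1+\dots+E_p\ge tD$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\dim N\le p-1$, all the homology modules involved have finite length. We prove first (1) and then (2) by induction on $\dim N$. The two inductions begin in the same way.

Suppose that $\ell(N)<\infty$. Let $W\subseteq\K_j(\mathbf b)\otimes H=\bigoplus_{|S|=j}He_S$ be the module of cycles whose classes lie in $Y$. The module of boundaries in degree $j$ has length
$$\sum_{q>j}(-1)^{q-j-1}\left\{\binom pqh-\ell(\H_q(\mathbf b;H))\right\}=D-\ell(Y).$$
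Thus $D=\ell(W)\ge0$. Since $\pi_i$ maps boundaries onto boundaries, the same count gives $E_i=\ell(\pi_iW)$. Here $\pi_i$ is the projection onto the summands with $i\in S$.

We now count as in Shearer's lemma \cite{CGFS}. Order the sets $S$ linearly. Let $w_S$ be the length of the module of $S$-coordinates of those elements of $W$ whose earlier coordinates vanish. Then $\ell(W)=\sum_Sw_S$ and $\ell(\pi_iW)\ge\sum_{S\ni i}w_S$. Hence $\sum_iE_i\ge jD\ge tD$.

Suppose that $\dim N>0$. We apply \eqref{super} to the dual of $0\to\H^0_\m(N)\to N\to N'\to0$. By Fact \ref{fact} (2) and the case just treated, we may assume that $\depth N>0$. Then $b_1$ is surjective on $H$, with kernel $\overline H=(N/b_1N)^\vee$, and $\overline h=\hdeg(N/b_1N)\le h$. Let $\mathbf b'=b_2,\dots,b_p$. The inclusion
$$e_1\wedge\K(\mathbf b')\otimes\overline H\subseteq\K(\mathbf b)\otimes H$$
is a quasi-isomorphism, and it remains one when some $b_i$ with $i\ge2$ is omitted. So the numbers $\phi$ and $\phi_i$ ($i\ge2$) for $(\mathbf b,H[-j],Y)$ equal those for $(\mathbf b',\overline H[-(j-1)],Y)$. By induction $\phi+\binom{p-2}{j-1}\overline h\ge0$, and (1) follows.

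In (2) we now have $j\ge t+1$. Assertion (1), applied to $N$, $\mathbf b'$, $j-1$, and the zero submodule, says that $E_1-\ell(\pi_1Y)\ge0$. So $E_1\ge0$. The induction hypothesis for $N/b_1N$ gives
$$\sum_{i\ge2}\phi_i-t\phi\ge-\theta\overline h,\qquad\text{where }\theta=(p-1)\binom{p-3}{j-2}-t\binom{p-2}{j-1}.$$
Here $\theta\ge0$, since $t\le j-1$ and $(j-1)\binom{p-2}{j-1}=(p-2)\binom{p-3}{j-2}$. We may therefore replace $\overline h$ by $h$, and Pascal's identity yields
$$\sum_{i\ge2}E_i-tD\ge\left\{(p-1)\binom{p-3}{j-1}-t\binom{p-2}{j}\right\}h.$$
The right-hand side is nonnegative, because $j\binom{p-2}{j}=(p-2)\binom{p-3}{j-1}$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{D}]
Note that $\depth M\ge t$. Choose a sequence $a_1,\dots,a_d$ that is good for $M$ and all $M_j$. For a subset $\rho\subseteq\{1,\dots,d\}$ with $p$ elements, let $\mathbf a_\rho$ be the corresponding subsequence and put
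$$L_\rho=M/(\mathbf a_\rho)M,\qquad Y_\rho=\H^0_\m(L_\rho)\cap IL_\rho.$$
Let $C$ be the \v Cech complex of $M$, so that $\H_{-j}(C)=\H^j_\m(M)$, and let $X_\rho=\K(\mathbf a_\rho)\otimes C$. As $\mathbf a_\rho$ is filter-regular on $M$, the modules $\H_q(\mathbf a_\rho;M)$ have finite length for $q\ge1$. So the spectral sequence $\H^i_\m(\H_q(\mathbf a_\rho;M))\Rightarrow\H_{q-i}(X_\rho)$ gives natural identifications
$$\H_0(X_\rho)=\H^0_\m(L_\rho),\qquad\H_q(X_\rho)=\H_q(\mathbf a_\rho;M)\quad(q\ge1).$$
We set
$$\gamma_\rho=\phi(X_\rho,Y_\rho)+\sum_{j=1}^{p-1}\binom{p-1}{j}h_j(M).$$
If $p<t$, then $\mathbf a_\rho$ is $M$-regular and $\depth L_\rho>0$, so $\gamma_\rho=0$. For $p\ge t$ we claim that
\begin{equation}\label{claim}
\sum_{i\in\rho}(\gamma_\rho-\gamma_{\rho\setminus\{i\}})\ge t\gamma_\rho.
\end{equation}

The preimage of $Y_\rho$ in $\H_0(X_{\rho\setminus\{i\}})$ is $Y_{\rho\setminus\{i\}}$, because $a_i\in I$. So \eqref{add} gives, for the sequence $\mathbf a_\rho$,
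$$\gamma_\rho-\gamma_{\rho\setminus\{i\}}=\phi_i(C,Y_\rho)+\sum_{j=1}^{p-1}\binom{p-2}{j-1}h_j(M).$$
The canonical truncations filter $C$ with quotients quasi-isomorphic to $\H^j_\m(M)[-j]$. By \eqref{super} it suffices to prove the corresponding inequality for each of these quotients and each submodule $Y$ of finite length. For $j<t$ the module $\H^j_\m(M)$ is zero. For $t\le j\le p-1$ the inequality is Lemma \ref{average} (2) for $N=M_j$. For $j\ge p$ the complex $\K(\mathbf a_\rho)\otimes\H^j_\m(M)[-j]$ vanishes in positive degrees, and $\pi_i$ is injective in degree zero. Thus $\phi_i=\phi=\ell(Y)$, and the inequality reads $p\,\ell(Y)\ge t\,\ell(Y)$. This proves \eqref{claim}.

By \eqref{claim}, if $p\ge t$ there is $i\in\rho$ with $\gamma_{\rho\setminus\{i\}}\le\frac{p-t}{p}\gamma_\rho$. Hence there is a chain $\emptyset=\rho_0\subset\rho_1\subset\dots\subset\rho_d$ with $|\rho_p|=p$ such that the numbers $\gamma_p=\gamma_{\rho_p}$ satisfy
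\begin{equation}\label{chain}
\gamma_p\le\binom pt\binom dt^{-1}\gamma_d\qquad(0\le p\le d).
\end{equation}
Arrange $a_1,\dots,a_d$ as $b_d,b_{d-1},\dots,b_1$, so that the first $p$ terms are those indexed by $\rho_p$.

We check that this sequence is admissible. Every ordering of the $a_i$ is filter-regular on $M$, because for $i\notin\rho$ the module $0:_{L_\rho}a_i$ is a quotient of $\H_1(\mathbf a_{\rho\cup\{i\}};M)$. For a filter-regular ordering, each $b_r$ is $\N r$-regular, and $\ell(\N1/b_1\N1)$ is the Euler characteristic of $\K(a_1,\dots,a_d)\otimes M$. This number does not depend on the ordering. For the original ordering it is $\e^0(M)$, by Fact \ref{fact} (4).

We now use the notation of Lemma \ref{bound} for this sequence. Let $1\le p\le d$, $r=d-p+1$, and $W_p=\H^0_\m(L_{\rho_p})$, with $W_0=0$. Then $L_{\rho_p}/W_p=\N{r-1}$, and there is an exact sequence
$$0\to W_{p-1}/b_rW_{p-1}\to W_p\to U^{(r)}\to0.$$
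Together with the long exact sequence of Koszul homology it gives
$$\sum_{q\ge1}(-1)^{q-1}\ell(\H_q(\mathbf a_{\rho_p};M))=\ell(0:_{W_{p-1}}b_r)=\ell(W_p)-u_r.$$
On the other hand, by Lemma \ref{bound},
$$\ell(W_p)-\ell(Y_{\rho_p})=\ell(M/IM)-\ell(\N{r-1}/I\N{r-1})=\sum_{s=r}^d(u_s-\kappa_s).$$
Therefore $\phi(X_{\rho_p},Y_{\rho_p})=\sum_{s=r}^d(\kappa_s-u_{s+1})$, and \eqref{sumT} shows that $\gamma_p=c_r+\dots+c_d$. In particular $\gamma_d=\delta$. Lemma \ref{bound} now gives
$$\Delta(n)\ge\sum_{p=1}^d(\gamma_p-\gamma_{p-1})\binom{n+p-1}{p-1}.$$
For $0<p<d$ the coefficient of $\gamma_p$ in this sum is nonpositive. So by \eqref{chain},
\begin{align*}
\Delta(n)&\ge\delta\binom dt^{-1}\sum_{p=t}^d\binom{p-1}{t-1}\binom{n+p-1}{p-1}\\
&=\delta\binom dt^{-1}\binom{n+t-1}{t-1}\binom{n+d}{n+t}=\frac t{n+t}\binom{n+d}{d}\delta.
\end{align*}
Dividing by $\binom{n+d-1}{d-1}$ and letting $n\to\infty$, we obtain $d\,\eps_1\ge t\delta$.
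\end{proof}

A last example shows that the coefficients in Theorem \ref{D} cannot be improved.

\begin{ex}
For $1\le t\le d-1$, the module of Example \ref{ex} (1) satisfies $(\mathrm S_t)$, has $\delta>0$, and satisfies the reverse of the first inequality in Theorem \ref{D}. So equality holds for all $n$, and $d\,\eps_1=t\delta$. For $t=d$ the same is true of $M=A=k[[x_0,\dots,x_d]]/(x_0^2)$ and $I=\m$, where $\delta=1$ and $\Delta(n)=\binom{n+d-1}{d-1}$.
\end{ex}

\begin{thebibliography}{GGHOPV}
\bibitem[CGFS]{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A \textbf{43} (1986), 23--37.
\bibitem[GGHOPV]{GGHOPV} L. Ghezzi, S. Goto, J. Hong, K. Ozeki, T. T. Phuong, and W. V. Vasconcelos, \emph{The Chern numbers and Euler characteristics of modules}, arXiv:1109.5628.
\bibitem[GN]{GN} S. Goto and K. Nishida, \emph{Hilbert coefficients and Buchsbaumness of associated graded rings}, J. Pure Appl. Algebra \textbf{181} (2003), 61--74.
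\bibitem[GO1]{GO1} S. Goto and K. Ozeki, \emph{The first Euler characteristics versus the homological degrees}, arXiv:1404.2455.
\bibitem[GO2]{GO2} S. Goto and K. Ozeki, \emph{Sectional genera of parameter ideals}, arXiv:1404.4680.
\bibitem[GO3]{GO3} S. Goto and K. Ozeki, \emph{The second Hilbert coefficients and the homological torsions of parameters}, arXiv:1405.4798.
\bibitem[Na]{Na} M. Nagata, \emph{Local Rings}, Interscience, 1962.
\bibitem[No]{No} D. G. Northcott, \emph{A note on the coefficients of the abstract Hilbert function}, J. London Math. Soc. \textbf{35} (1960), 209--214.
\bibitem[R]{R} C. P. L. Rhodes, \emph{The Hilbert--Samuel polynomial in a filtered module}, J. London Math. Soc. (2) \textbf{3} (1971), 73--85.
\bibitem[S]{S} P. Schenzel, \emph{Dualisierende Komplexe in der lokalen Algebra und Buchsbaum-Ringe}, Lecture Notes in Math. \textbf{907}, Springer, 1982.
\bibitem[T]{T} N. V. Trung, \emph{Absolutely superficial sequences}, Math. Proc. Cambridge Philos. Soc. \textbf{93} (1983), 35--47.
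\bibitem[V]{V} W. V. Vasconcelos, \emph{The homological degree of a module}, Trans. Amer. Math. Soc. \textbf{350} (1998), 1167--1179.
\end{thebibliography}
\end{document}
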